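# Extending a 1-planar drawing by few vertices: W[1]-hardness and a tight algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a graph G and a 1-planar drawing of a connected subgraph H, can the drawing be extended to a 1-planar drawing of G? It has been open since 2020 whether this problem is fixed-parameter tractable in the vertex+edge deletion distance κ between G and H. We prove that it is W[1]-hard and that, under the Exponential Time Hypothesis, it has no $f(\kappa)\,n^{o(\sqrt\kappa)}$ algorithm. We also give a matching $2^{O(\kappa)}n^{O(\sqrt\kappa)}$ algorithm. Both results hold for ℓ-planar drawings for every fixed ℓ ≥ 1. Structures in the proofs resemble the core and channels that Klemz and Sieper introduced for constrained level planarity.

## 1. Introduction

All drawings are *simple*, as in [3, 4]. This means that edges are simple curves passing through no vertex, any two edges share at most one point (a common endpoint or a proper crossing), and no three edges cross at one point. A drawing is *ℓ-planar* if every edge has at most ℓ crossings. It is given by its *planarization*, the plane graph obtained by turning crossings into vertices. We draw on the sphere, which does not affect extendability.

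> **ℓ-Planar Drawing Extension.** Given an n-vertex graph G, a connected subgraph H, and an ℓ-planar drawing ℋ of H, decide whether ℋ extends to an ℓ-planar drawing of G.

Such an extension is a *solution*. The vertices and edges of H are *old*, and all others are *new*. The *vertex+edge deletion distance* is

$$\kappa=|V(G)\setminus V(H)|+|E(G[V(H)])\setminus E(H)|.$$

We assume κ ≥ 1. Even for κ = 1 there can be linearly many new edges.

### Previous results

Eiben, Ganian, Hamm, Klute and Nöllenburg [3] introduced the problem for ℓ = 1. They proved that it is fixed-parameter tractable (FPT) in the number of new edges, and that the more restrictive IC-planar variant is FPT in κ.

In a second paper [4], they gave a polynomial-time algorithm for ℓ = 1 and each fixed κ. To my knowledge this is the best known algorithm. The bound for its first branching step alone is $n^{O(\kappa^3)}$. For general ℓ, Ganian, Hamm, Klute, Parada and Vogtenhuber [5] showed that inserting edges is FPT in ℓ plus the number of edges inserted.

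Whether the case ℓ = 1 is FPT in κ remained open. In July 2026, Chekan, Ganian and Korchemna [1] proved the analogous statement for upward planar drawings. They wrote that the 1-planar question "arguably remains the most prominent open question in the parameterized study of extension problems".

### New results

**Theorem 1.** For every fixed ℓ ≥ 1, ℓ-Planar Drawing Extension is W[1]-hard parameterized by κ. Unless the Exponential Time Hypothesis (ETH) fails, it cannot be solved in time $f(\kappa)\,n^{o(\sqrt\kappa)}$ for any computable f. For ℓ = 1, this holds even if H is an induced, 2-connected subgraph of maximum degree 3 and ℋ has no crossings.

**Theorem 2.** For every fixed ℓ ≥ 1, ℓ-Planar Drawing Extension can be solved in time $2^{O(\kappa)}n^{O(\sqrt\kappa)}$. The algorithm returns a solution if one exists.

Theorem 1 answers the open question negatively, unless FPT = W[1]. Theorem 2 improves [4] to an exponent that is optimal under ETH up to a constant factor. For ℓ ≥ 2, I know of no earlier algorithm that is polynomial for each fixed κ.

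### The method and related work

Klemz and Sieper [6] showed that Constrained Level Planarity is FPT in the vertex cover number. They add *visibility edges* to a hypothetical drawing and extract a *core* whose size is linear in that of the vertex cover. Degree-2 *transition vertices* lie along the visibility edges. The unboundedly many leaf edges lie in few *channels*, which can be filled greedily from left to right.

In our problem the new edges have a vertex cover of size at most κ, which suggests an analogy. Similar structures appear in two places.

- For the lower bound we prescribe a grid-shaped core and design its channels. Each channel carries two counters and one transition vertex. The position of that vertex forces an equation between the counters.
- For the algorithm we show that every solution, once pruned and augmented with visibility edges, has a planar core of size O(κ). Separators of the core then support a dynamic program.

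Our cores and channels are topological analogues of those in [6], and we use no lemma from that paper. The idea of separating a small planar diagram of an unknown solution is due to Marx and Pilipczuk [7]. Lemma 7 is a variant of their argument and of a width bound of Demaine, Fomin, Hajiaghayi and Thilikos [8].

## 2. The lower bound

We treat ℓ = 1 in Sections 2.1–2.3 and larger ℓ in Section 2.4.

We reduce from Marx's problem **Grid Tiling**. Let Γ be the k × k grid graph, with k ≥ 2. Each vertex u of Γ is given a set $S_u\subseteq[N]^2$. The task is to choose one pair from each set so that vertical neighbours agree in the first coordinate and horizontal neighbours agree in the second. This problem is W[1]-hard in k, and under ETH it has no $f(k)N^{o(k)}$ algorithm for any computable f [2, Theorem 14.28].

Put $M=2N^2$, and encode the pairs bijectively by the even numbers 2, 4, …, M. Let $X_u$ be the set of codes of $S_u$. For an edge e of Γ and a code x, let $\pi_e(x)\in[N]$ be the coordinate that is compared along e. The task is then to choose $x_u\in X_u$ for all u such that

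$$\pi_e(x_u)=\pi_e(x_v)\quad\text{for every edge }e=uv\text{ of }\Gamma. \tag{1}$$

### 2.1 Construction

**New vertices.** Each vertex u of Γ becomes a new vertex, called a *hub*. Each edge e = uv of Γ gives a new *transition vertex* $z_e$, adjacent only to u and v.

**The shape of ℋ.** Draw Γ in the standard way. Replace each vertex u by a small disc $B_u$, whose boundary will be a cycle $Z_u$ of H. Replace each edge e = uv by a family of disjoint parallel paths from $Z_u$ to $Z_v$. These paths are *walls*, and the family is the *channel* e. The graph H is the union of all cycles $Z_u$ and all walls, drawn without crossings.

The faces other than the discs $B_u$ are *rooms*. An *inner room* lies between two consecutive walls of one channel. The other rooms correspond to the faces of Γ and are *junction rooms*.

Every face of Γ is bounded by a cycle. Hence every room is bounded by a cycle that alternates between walls and arcs of distinct cycles $Z_u$. These arcs are the *gates* of the room.

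Walls and rooms alternate around $B_u$. The phrase *seen from u* refers to their clockwise order. The two ends of a channel see its walls in opposite orders.

**Wall types.** Every interior vertex of a wall of channel uv is a *terminal*. It is joined by a new edge to exactly one of the hubs u and v. We describe a wall by the word listing these hubs, read from $Z_u$ to $Z_v$. Each wall W also has integer *offsets* o(u,W) and o(v,W).

| Type | Word | o(u,W) | o(v,W) |
|---|---|---|---|
| plain | $u^M\,v^M$ | 0 | 0 |
| (u,y)-filter, for −1 ≤ y ≤ M | $u^M\,v\,u^{M+2}\,v^M$ | M + 1 − y | 0 |

A (v,y)-filter is defined by exchanging the roles of u and v. We call the four parts of a filter its *first block*, *single terminal*, *middle block* and *last block*.

Let t(u,W) be the number of terminals of W adjacent to u. For every wall W and each of its two hubs u,

$$o(u,W)\ge 0\qquad\text{and}\qquad t(u,W)-o(u,W)\ge M. \tag{2}$$

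**The walls of a channel e.** The two outermost walls are plain. Between them, reserve N disjoint strips parallel to the walls, called *zones* 1, …, N. Fix a *marker* point in each zone. Zones and markers are not part of H.

For each end u of e and each y ∈ {0, …, M}, the channel contains a (u,y−1)-filter $W^-(u,y)$ and a (u,y)-filter $W^+(u,y)$. Seen from u, they are placed as follows.

- If $y\in X_u$, both lie in zone $\pi_e(y)$, with $W^-(u,y)$ before the marker and $W^+(u,y)$ after it.
- If $y\notin X_u$, then $W^+(u,y)$ lies before all zones and $W^-(u,y)$ lies after all zones.

Subject to these rules, the order of the filters is arbitrary.

**Gate lengths.** Let j(F) = 1 if F is a junction room and j(F) = 0 otherwise. Let W, F, W′ be a consecutive wall, room and wall seen from u. We make the gate of F on $Z_u$ a path with

$$g(u,F)=t(u,W)-o(u,W)+o(u,W')+j(F) \tag{3}$$

edges. This number is positive by (2). When (3) is summed around $B_u$, the offsets cancel, so

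$$|E(Z_u)|=\sum_W t(u,W)+\deg_\Gamma(u)=\deg_G(u). \tag{4}$$

This completes the construction. The subgraph H is induced, 2-connected and of maximum degree 3. Each channel has 4(M+1)+2 walls, and each wall and gate has O(M) vertices. Thus

$$n=O(k^2N^4),\qquad \kappa=k^2+2k(k-1)<3k^2.$$

### 2.2 From a drawing to a tiling

Fix a solution.

**Lemma 3.** Every edge at a hub u crosses $Z_u$ exactly once and then runs, without further crossings, inside one room to its other endpoint. Every edge of $Z_u$ is crossed by exactly one edge at u.

*Proof.* Let e = uv be an edge of Γ, and take a terminal adjacent to u on the third wall of channel e. The two rooms incident with this terminal are inner rooms of e. They share edges only with $B_u$, $B_v$ and inner rooms of e. The edge from u to the terminal has at most one crossing, so u lies in $B_u$, in $B_v$, or in an inner room of e. Applying this to a second edge of Γ at u shows that u lies in $B_u$.

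Terminals lie outside $B_u$, so an edge from u to a terminal uses its only crossing on $Z_u$. The path $u\,z_e\,v$ must cross first $Z_u$ and then $Z_v$. Hence $uz_e$ uses its only crossing on $Z_u$, and $z_ev$ uses its only crossing on $Z_v$. This proves the first statement.

Each edge of $Z_u$ is crossed at most once, so the second statement follows from (4). ∎

Let W be a wall at $B_u$. Let p(u,W) be the number of terminals of W that u reaches through the room preceding W, seen from u. Define the *counter*

$$c(u,W)=p(u,W)-o(u,W).$$

Let z(u,F) be the number of transition vertices that are adjacent to u and lie in room F.

For consecutive W, F, W′ seen from u, Lemma 3 gives

$$g(u,F)=\bigl(t(u,W)-p(u,W)\bigr)+p(u,W')+z(u,F). \tag{5}$$

By (3), equation (5) is equivalent to

$$c(u,W')=c(u,W)-z(u,F)+j(F). \tag{6}$$

**Lemma 4.** If W is a (u,y)-filter, then c(u,W) ≠ y.

*Proof.* Let v be the other hub of W. Let τ be the single terminal and τ′ any terminal of the middle block. On the boundary of either room at W, we meet the gate on $Z_u$, then τ, then τ′, then the gate on $Z_v$.

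If the edges uτ′ and vτ used the same room, their ends would alternate on its boundary. They would then cross inside the room, contrary to Lemma 3. So the entire middle block is reached through the room that vτ does not use.

The middle block therefore contributes either 0 or M+2 to p(u,W). The first block contributes between 0 and M. Thus p(u,W) ≠ M+1, which means c(u,W) ≠ y. ∎

**Lemma 5.** The Grid Tiling instance has a solution.

*Proof.* Fix e = uv, and let y be the counter of u at the first wall of channel e seen from u. This wall is plain, so 0 ≤ y ≤ M.

An inner room of e has gates only on $Z_u$ and $Z_v$. By Lemma 3, it contains no transition vertex other than $z_e$. Now follow the channel as seen from u. By (6), the counter equals y until we pass an inner room containing $z_e$, if there is one, and it equals y − 1 afterwards.

By Lemma 4, the counter is not y at $W^+(u,y)$. So $z_e$ does lie in an inner room of e, and this room precedes $W^+(u,y)$. Likewise, the counter is not y − 1 at $W^-(u,y)$, so this room follows $W^-(u,y)$.

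In particular, $W^-(u,y)$ precedes $W^+(u,y)$. The placement rules now imply that $y\in X_u$ and that $z_e$ lies in zone $\pi_e(y)$.

This applies to every channel, so no junction room contains a transition vertex. The counter of u leaves channel e with value y − 1, and by (6) it enters the next channel around $B_u$ with value y. Hence y is the same for all channels at u. Call this value $x_u$.

For e = uv, the vertex $z_e$ lies both in zone $\pi_e(x_u)$ and in zone $\pi_e(x_v)$. Zones are disjoint, so (1) holds. ∎

### 2.3 From a tiling to a drawing

**Lemma 6.** If values $x_u\in X_u$ satisfy (1), then ℋ extends to a 1-planar drawing of G.

*Proof.* Place each hub u in $B_u$. For e = uv, place $z_e$ at the marker of zone $\pi_e(x_u)=\pi_e(x_v)$.

*Counters.* For a wall W of channel e, set $c(u,W)=x_u$ if W precedes $z_e$ seen from u, and $c(u,W)=x_u-1$ otherwise. These values lie in [1, M] and satisfy (6). No filter receives its forbidden value:

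- For $y=x_u$, the wall $W^-(u,y)$ receives y and $W^+(u,y)$ receives y − 1.
- For $y\in X_u\setminus\{x_u\}$, the sets {y−1, y} and $\{x_u-1,x_u\}$ are disjoint, because all codes are even.
- For $y\notin X_u$, the wall $W^+(u,y)$ receives $x_u\ne y$, and $W^-(u,y)$ receives $x_u-1\ne y-1$.

*Choosing sides.* We assign each terminal of W to one of the two rooms at W. For each hub u of W, exactly p(u,W) := c(u,W) + o(u,W) of its terminals must go to the preceding room seen from u. This is clearly possible on a plain wall.

On a (u,y)-filter we have 0 ≤ p(u,W) ≤ 2M+2 and p(u,W) ≠ M+1. So we can reach this number with the entire middle block on one side, by splitting the first block suitably. Assign the single terminal to the other side. Since 1 ≤ p(v,W) ≤ M, we can then reach p(v,W) by splitting the last block.

On each side of each wall, read from $Z_u$ to $Z_v$, the assigned terminals of u now all precede the assigned terminals of v.

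*Drawing the edges.* Since (6) implies (5), each gate has exactly as many edges as there are new edges that must pass through it. View a room F as a convex disc, and consider a corner where a gate on $Z_u$ meets a wall W. Join the midpoint of the i-th gate edge to the i-th terminal of u on W that is assigned to F, counting both from the corner.

The chords at one corner are nested. The chords at different corners have their ends in disjoint arcs of the boundary. Hence no two of these chords cross.

If F contains $z_e$, one edge of each of its two gates is still unused, and its midpoint lies outside all those arcs. Join the two midpoints by a chord and move $z_e$ onto it. This chord crosses no other chord.

Finally, join each hub u inside $B_u$ to the midpoints of all edges of $Z_u$. Every new edge and every gate edge now has exactly one crossing, and wall edges have none. No two adjacent edges cross. ∎

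The reduction takes polynomial time and has κ < 3k². Lemmas 5 and 6 therefore prove W[1]-hardness. An $f(\kappa)n^{o(\sqrt\kappa)}$ algorithm would solve Grid Tiling in time $f'(k)N^{o(k)}$. This proves Theorem 1 for ℓ = 1.

### 2.4 The case ℓ ≥ 2

Regard each $B_u$ as a round disc and modify the instance as follows.

1. Inside $Z_u^0=Z_u$, add concentric copies $Z_u^1,\dots,Z_u^{2\ell-1}$, numbered inwards, and a central old vertex $a_u$.
2. Add a radial path from one vertex of $Z_u$ through its copies to $a_u$.
3. For each edge pq of $Z_u$, directed clockwise, attach ℓ − 1 old pendant edges to the copy of p on $Z_u^1$. They cross pq close to p and end just outside $B_u$.
4. Add the new edge $ua_u$.

The old graph stays connected, and κ is unchanged. The word "room" keeps its previous meaning.

Consider a solution and a terminal τ of u. The path $a_u\,u\,\tau$ must cross all 2ℓ cycles around $a_u$, and each of its two edges has at most ℓ crossings. So u lies between $Z_u^{\ell-1}$ and $Z_u^{\ell}$, and uτ crosses each of the outer ℓ cycles once and crosses nothing else.

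Similarly, the path $u\,z_e\,v$ must cross ℓ cycles around u and then ℓ cycles around v, which uses up all its crossings. Each edge of $Z_u$ can take only one new crossing. Hence Lemma 3 holds for all new edges other than the edges $ua_u$, and Lemmas 4 and 5 follow as before.

Conversely, take the drawing of Lemma 6 inside the rooms, keeping it clear of the short pendant ends. The annulus between $Z_u^{\ell-1}$ and $Z_u^\ell$, cut along the radial path, is a disc. Place u in this disc. Route its original edges to the midpoints of the edges of $Z_u^{\ell-1}$, and from there radially outwards to $Z_u$. Route $ua_u$ radially inwards. The result is simple and ℓ-planar. This completes the proof of Theorem 1. ∎

## 3. The algorithm

Fix ℓ. All constants in this section may depend on it.

We may assume that G is connected. Indeed, joining another component to H by one edge changes neither κ nor the answer, because a drawing of that component can be placed in a small disc next to an old vertex, with any chosen vertex on its outside. We may also assume that H has an edge, by adding an old pendant edge if necessary.

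Let P be the planarization of ℋ, and fix a spanning tree T of P. Let K be the abstract graph obtained from P by adding the new vertices and new edges. We call the edges of K *strands*. Each strand has two directed versions, called *darts*. Strands and darts of P are old, and the others are new.

Let D be the set of darts. For d ∈ D, let $\bar d$ be its reverse and let e(d) be the edge of G that contains it. The darts *at* a vertex are those leaving it.

A crossing is *new* if it involves a new edge. An edge of G is *live* if it is new or has a new crossing. An old strand is *cut* if it is not in T and its edge is not live.

The *reduced drawing* Q of a solution is obtained from its planarization by erasing a middle portion of every cut strand. Each cut strand leaves two stubs that end in leaves. The graph Q is connected, because T and the new edges connect all vertices of K.

### 3.1 Core and channels

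A *hierarchy* on a finite set U is a family of nonempty subsets, including U, in which every member with at least two elements is the disjoint union of two other members.

**Lemma 7.** Let R be a connected plane multigraph whose faces are all triangles. Suppose that every vertex is within distance r of a set C of at most κ vertices. Then there is a hierarchy on the triangles of R in which every member is separated from the remaining triangles by $O((r+1)\sqrt\kappa)$ edges.

*Proof.* Choose a spanning forest Φ of depth at most r, with one tree rooted at each vertex of C. Let Y be the dual of R with the edges dual to Φ removed. Then Y is the dual of the contraction R/Φ. So Y is a connected plane multigraph with |C| faces and maximum degree at most 3. Its nodes are the triangles of R.

Repeatedly delete the leaves of Y. By Euler's formula, what remains is a single node, a cycle, or a subdivision of a cubic plane multigraph with 2|C| − 4 nodes. This cubic multigraph is the *core*, and its subdivided edges are the *channels*.

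A planar graph with m vertices has treewidth $O(\sqrt m)$ [2, Chapter 7]. Subdividing edges and attaching leaves cannot raise the treewidth above the maximum of 2 and its previous value. Hence Y has treewidth $O(\sqrt\kappa)$.

Take a nice tree decomposition of Y of this width, with an empty root bag. For each node of the decomposition, let X be the set of triangles forgotten in its subtree. The nonempty sets X, together with the singletons, form a hierarchy. All neighbours of X in Y that lie outside X belong to one bag. Thus $O(\sqrt\kappa)$ edges of Y leave X.

Let δ be the set of edges of R that separate a triangle in X from a triangle outside X. We have shown that $|\delta\setminus\Phi|=O(\sqrt\kappa)$. Every vertex has even degree in δ, so every edge cut of R contains an even number of edges of δ.

Apply this to the cut around the subtree below an edge of δ ∩ Φ. Some edge of δ ∖ Φ must have an endpoint in that subtree. So every edge of δ ∩ Φ lies on the path in Φ from such an endpoint to its root. This gives $|\delta|\le(2r+1)\,|\delta\setminus\Phi|$. ∎

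### 3.2 A local description of solutions

We describe a reduced drawing by attaching O(log n) bits to each dart.

**Routes.** A *route* of an edge e of G gives, for every dart d of e, a list λ(d) of darts. The list represents the new crossings along d, in order. A crossing is recorded by the dart of the other strand that points to the left of d. We require the following.

- **(R1)** The list $\lambda(\bar d)$ is obtained from λ(d) by reversing the order and reversing every entry.
- **(R2)** If e is old, only new darts are listed. Along one traversal of e, the listed edges and the edges crossing e in ℋ number at most ℓ in total, are pairwise distinct, and share no endpoint with e.
- **(R3)** If e is new, each piece into which its crossings divide it is labelled with a face of P. The label does not change at a crossing with a new strand. At a crossing with an old strand, the two labels are the faces on the corresponding sides of that strand.

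The route of e determines whether e is live and which of its strands are cut.

**Cards.** A *card* for a dart d at a vertex v consists of:

- a route of e(d);
- darts next(d) and prev(d) at v;
- an integer rank(d) modulo $\deg_K(v)$;
- an old dart anchor(d).

If d is old, we require anchor(d) = d. If d is new, we require that its first piece is labelled with the face of P to the right of anchor(d).

The card determines the *partners* of d. They are:

- next(d) and prev(d);
- $\bar d$, unless the strand is cut;
- if e(d) is live, all darts of e(d) and of every edge listed in its route.

Each dart has $n^{O(1)}$ possible cards, and each card names O(1) partners.

**Assignments.** An *assignment* on a set A ⊆ D gives a card to each dart of A. The following must hold whenever d, d′ ∈ A and d′ is a partner of d, including the case d′ = d.

- **(A1)** The dart d is a partner of d′.
- **(A2)** We have next(d) = d′ if and only if prev(d′) = d. When these equalities hold, we also require:
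  - rank(d′) = rank(d) + 1;
  - if d′ is new, anchor(d) = anchor(d′);
  - if d′ is old, anchor(d) is the predecessor of d′ in the clockwise rotation of P.
- **(A3)** If e(d) = e(d′), the two routes are equal. Otherwise, for all darts p of e(d) and q of e(d′), we have $q\in\lambda(p)$ if and only if $\bar p\in\lambda(q)$. If the two edges are new and cross, their labels at the crossing agree.

The *boundary* ∂A is the set of darts in A that have a partner outside A.

Every solution gives an assignment on D. Routes and labels are read from the drawing. The values next, prev and rank describe the clockwise order at each vertex. At a vertex of P, the anchor of d is the last old dart at or before d in this order. At a new vertex v, all darts receive the same anchor, chosen so that the face of P containing v lies on its right.

**Tracing faces.** The *tracing graph* of an assignment on A is a directed graph. For each d ∈ A, with m = |λ(d)|, it has nodes (d,0), …, (d,m) and (d,∗). These represent the pieces of d and the corner clockwise after d. The following arcs are present whenever both darts involved belong to A:

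- (d,∗) → (next(d), 0);
- (d, i−1) → (q, j), where q is the i-th entry of λ(d) and $\bar d$ is the j-th entry of λ(q);
- $(d,m)\to(\bar d,*)$ if the strand is not cut, and (d,m) → (d,∗) if it is cut.

These are the usual rules for walking around a face while keeping it on the left. By (A1)–(A3), all in-degrees and out-degrees are at most 1. They equal 1 at the nodes of darts outside ∂A. So the tracing graph consists of cycles and of paths whose ends belong to boundary darts.

Define the *score* of the assignment as

$$\#\{\text{cycles of the tracing graph}\}+\tfrac12\,\#\{\text{darts of }A\text{ whose card declares their strand cut}\}-\tfrac14\sum_{d\in A}|\lambda(d)|.$$

**Lemma 8.** A solution exists if and only if some assignment on D has score 2 − |V(K)| + |E(K)|. Such an assignment can be turned into a solution in polynomial time.

*Proof.* Consider an assignment on D. By (A2), next permutes the darts at each vertex. The ranks force this permutation to be a single cycle. The anchors force it to induce the rotation of P on the old darts.

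All darts of an edge carry the same route. Indeed, if one card declares the edge live, (A3) applies to all its darts, and otherwise all its lists are empty. By (A3), the routes also agree about every new crossing.

The assignment therefore defines a connected graph Q with a rotation system. It arises from K by inserting the new crossings and replacing cut strands by stubs. Its faces are the cycles of the tracing graph. If there are x new crossings and b cut strands, then

$$|V(Q)|=|V(K)|+x+2b,\qquad |E(Q)|=|E(K)|+2x+b.$$

Each new crossing is listed by four darts. Hence the Euler characteristic of Q equals |V(K)| − |E(K)| plus the score. The stated score thus says exactly that Q is embedded in the sphere. In particular, the assignment of a solution has this score.

Conversely, suppose that Q is embedded in the sphere. Its old part P′ is connected and has the rotation system of P. So we may assume that P′ is drawn as P with the middle portions of the cut strands erased. It remains to restore these portions.

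For a face f of P, let $Q_f$ be the union of the pieces of new edges that are labelled f. All pieces meeting at a new vertex have the same label by (A2). The same holds at a crossing of two new edges, by (R3) and (A3). So each component of Q ∖ P′ has a single label.

Every such component attaches to P′. By (R3) and the anchor conditions, a component labelled f attaches only at corners and sides of strands that belong to f. Hence $Q_f$ lies in the face f′ of P′ that contains f.

Both f and f′ are open discs, and f is one of the parts obtained by cutting f′ along disjoint chords. The attachments of $Q_f$ therefore occur in the same cyclic order on the boundary walks of f and f′. So $Q_f$ can be redrawn inside f with the same attachments.

Do this independently for every f, and restore the erased portions. The result extends ℋ, and its new crossings are exactly those listed in the routes. By (R2), it is simple and ℓ-planar. ∎

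### 3.3 Solutions can be assembled along small boundaries

**Lemma 9.** There is a constant γ, depending only on ℓ, with the following property. For the assignment given by any solution, there is a hierarchy on D whose members A all satisfy $|\partial A|\le\gamma\sqrt\kappa$.

*Proof.* Let Q be the reduced drawing. Let C consist of the new vertices and one endpoint of each new edge between old vertices. Then |C| ≤ κ, and C covers all new edges. Every vertex of Q on a live edge is within distance 2ℓ + 2 of C.

Every face of Q has a piece of a live edge on its boundary. This is clear if Q has only one face. Otherwise, each face boundary contains a cycle, whereas the non-live part of Q consists of strands of T and stubs, and so is a forest.

Put a vertex in each face of Q, and join it by a visibility edge to every corner of that face. In the resulting triangulation R, every vertex is within distance 2ℓ + 4 of C. Apply Lemma 7 to R.

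The triangles of R correspond bijectively to the darts of Q, each dart corresponding to the triangle on its left. Identify d ∈ D with the triangle of its first piece, or of its stub if the strand is cut. Intersecting the hierarchy with D, and dropping empty sets and repetitions, gives a hierarchy on D.

In the cubic dual of R, the triangles of two opposite darts of Q are adjacent. The triangles of two consecutive darts at a vertex are at distance at most 2. Two partners are either consecutive at a vertex, or are joined by a walk of O(ℓ) edges of Q whose inner vertices are crossings and so have degree 4. Partners are therefore at distance O(ℓ) in the dual.

Let A = X ∩ D for a member X of the hierarchy on the triangles. Every dart of ∂A is within distance O(ℓ) of one of the $O(\sqrt\kappa)$ dual edges leaving X. Since the dual is cubic, $|\partial A|=O(\sqrt\kappa)$. ∎

### 3.4 The dynamic program

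The *signature* of an assignment on A consists of:

- the set A;
- the boundary ∂A with its cards;
- the pair (first node, last node) of each path component of the tracing graph;
- the score.

**Lemma 10.** Consider assignments on disjoint sets $A_1$ and $A_2$. From their signatures alone, one can decide in polynomial time whether their union is an assignment and, if so, compute its signature.

*Proof.* Suppose that $d\in A_1$ has a partner $d'\in A_2$. Then $d\in\partial A_1$. If $d'\notin\partial A_2$, condition (A1) fails. Otherwise both cards are recorded, and (A1)–(A3) can be checked. The same holds with the two sets exchanged.

The boundary of the union lies in $\partial A_1\cup\partial A_2$ and can be read from the recorded cards. The additional arcs of the tracing graph are determined by these cards, and they join ends of recorded paths. This determines the new paths, the number of new cycles, and hence the score. ∎

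**Lemma 11.** For w ≥ 1, the assignments with |∂A| ≤ w have at most $2^{\kappa+w^2}n^{O(w)}$ distinct signatures.

*Proof.* There are $n^{O(w)}$ choices for the boundary, its cards, the pairs of path ends and the score. It remains to count the possible sets A.

We use one observation. Start at a dart of A at a vertex v and follow next. The ranks increase by one at each step. So we either visit all darts at v within A, or leave A from a boundary dart.

*Old darts.* Define a graph J on the old darts. It joins darts that are consecutive in a rotation of P, and it joins the two darts of each strand of T. The graph J is connected and does not depend on the assignment.

If exactly one dart of a strand of T lies in A, that dart is in ∂A. This accounts for at most w edges of J leaving A.

Now suppose that an old dart d lies in A but its clockwise successor d′ in P does not. Following next from d, we must leave A. By (A2), the first further old dart met within A would be d′, which is impossible. So the walk meets only new darts after d, and it leaves A from a boundary dart with anchor d. Hence there are at most w such darts d.

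Each rotation of P enters A as often as it leaves A. In total, at most 3w edges of J leave A. Since J is connected, these edges and one bit determine the old darts in A. This gives $n^{O(w)}$ possibilities.

*New darts.* Call a vertex *split* if A contains some but not all of its darts. By the observation, there are at most w split vertices. Also, at most w new edges have exactly one dart in A, since that dart is in ∂A. Specify these vertices and edges, in $n^{O(w)}$ ways.

At a vertex of P that is not split, the old darts determine the membership of all darts. At each new vertex that is not split, one bit suffices. This gives at most $2^\kappa$ choices.

Finally, let d be a new dart at a split vertex. If its other end is not split, the membership of d follows from that of $\bar d$ and the specified edges. At most $w^2$ new darts have both ends split, and we spend one bit on each. ∎

**Proof of Theorem 2.** Let $w=\lceil\gamma\sqrt\kappa\,\rceil$. We maintain a table that stores at most one assignment per signature. Initialize it with all assignments on single darts.

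Whenever two stored assignments have disjoint domains, test whether their union is an assignment with at most w boundary darts. If it is, and its signature is not yet in the table, store it. Continue until nothing changes. Accept if the table contains an assignment on D with score 2 − |V(K)| + |E(K)|.

If the algorithm accepts, Lemma 8 produces a solution.

Conversely, suppose that a solution exists. Take its assignment and the hierarchy from Lemma 9. By Lemma 10 and induction on |A|, the table eventually contains the signature of the restriction to every member A of the hierarchy. This includes A = D, so the algorithm accepts.

The running time is polynomial in n and in the size of the table. Since $w^2=O(\kappa)$, Lemma 11 bounds it by $2^{O(\kappa)}n^{O(\sqrt\kappa)}$. ∎

## 4. Remaining questions

Theorems 1 and 2 determine the optimal exponent of n up to a constant factor, assuming ETH. I do not claim that the factor $2^{O(\kappa)}$ is optimal. The algorithm uses the connectivity of H, which is part of the problem as posed in [3, 4]. The reduction uses edges between new vertices, so it leaves open whether the problem is FPT when H is induced and the new vertices form an independent set.
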